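\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{satz}{Theorem}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{theorem}[satz]{Theorem}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{remark}[satz]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\bigskip}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\G{\Gamma}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\rk{\operatorname{rank}}

\title{On non--linear Chung--Diaconis--Graham processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We prove logarithmic and almost logarithmic bounds for the mixing time of Markov chains with non--linear jumps, with no exceptional set of moduli. If $d\ge 3$ is coprime to $p-1$, then the chain $X_{n+1}=(X_n+1)^d\cdot\eps_{n+1}$ on $\F_p$, with $\eps_n$ uniform on $\{1,2,1/2\}$, mixes in $O(\log p\,(\log\log p)^2)$ steps. So does the chain $X_{n+1}=g^{X_n}+\eps_{n+1}$, where $g\ge2$ is a fixed integer which is a primitive root and $\eps_n$ is uniform on $\{-1,0,1\}$. For every non--linear $f\in\Z[x]$ and every modulus $q$, the second order chain $X_{n+1}=f(X_n)+X_{n-1}+\eps_{n+1}$ has mixing time of the optimal order $\log q$. We also give an application of sum--product type.
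}

\section{Introduction}

Chung, Diaconis and Graham \cite{CDG} discovered that a deterministic jump can turn a slow random walk into a fast one. Let $\eps_n$ be independent and uniform on $\{-1,0,1\}$. The walk $X_{n+1}=X_n+\eps_{n+1}$ on $\F_p$ needs about $p^2$ steps to equidistribute, while for $X_{n+1}=2X_n+\eps_{n+1}$ it is enough to make $O(\log p\cdot\log\log p)$ steps. For a chain on a finite set $V$ with uniform stationary distribution we measure this by the {\it mixing time}
\[
t_{mix}=\min\Big\{n~:~\Big|\mathrm{P}(X_n\in B)-\frac{|B|}{|V|}\Big|\le\frac14\ \text{ for all } B\subseteq V \text{ and all } X_0\in V\Big\}\,.
\]
If the noise takes boundedly many values, then $t_{mix}\gg\log|V|$.

Chatterjee and Diaconis \cite{CD} showed that the process
\begin{equation}\label{f:additive}
X_{n+1}=f(X_n)+\eps_{n+1}
\end{equation}
attains this lower bound for almost every bijection $f$, and they asked for explicit examples. For non--linear rational bijections of bounded degree He \cite{He} obtained $t_{mix}\ll p^{1+o(1)}$; see \cite{DHI} for $f(x)=x^2$. The order $\log p$ was reached by He, Pham and Xu \cite{HPX} for $f(x)=1/x$, where the walk comes from $\mathrm{SL}_2(\F_p)$. Shkredov \cite{Sh} studied the multiplicative process
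\begin{equation}\label{f:multiplicative}
X_{n+1}=f(X_n)\cdot\eps_{n+1}
\end{equation}
with $f(x)=x/(\alpha x+\beta)$ and with the discrete logarithm, as well as process \eqref{f:additive} with the discrete exponential. In these cases he proved the bound $\exp(O(\log p/\log\log p))$.

In this paper we determine the mixing time, up to a constant or up to a power of $\log\log p$, for several chains whose jumps are not M\"obius maps. All random variables below are independent. Our main result concerns power maps.

\begin{theorem}\label{t:power}
Let $d\ge3$ and let $p$ be a prime with $\gcd(d,p-1)=1$.

$1)$ Let $\eps_n$ be uniform on $\{1,2,1/2\}$. Then the chain $X_{n+1}=(X_n+1)^d\cdot\eps_{n+1}$ on $\F_p$ satisfies
\begin{equation}\label{f:two}
t_{mix}\ll_d\log p\cdot(\log\log p)^2\,.
\end{equation}

$2)$ Let $\gamma\in\F_p^*$ have order at least $\log^2p$. Let $a_n$ be uniform on $\{1,\gamma\}$ and $\eps_n$ be uniform on $\{-1,0,1\}$. Then the chain $X_{n+1}=a_{n+1}X_n^d+\eps_{n+1}$ satisfies
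\begin{equation}\label{f:seven}
t_{mix}\ll_d\log p\cdot(\log\log p)^7\,.
\end{equation}
\end{theorem}

Given a primitive root $g$, put $\exp(x)=g^x$ for $x=1,\dots,p-1$ and $\exp(0)=0$. This is a permutation of $\F_p$.

\begin{theorem}\label{t:exp}
Let $g$ be a primitive root modulo $p$ and let $\eps_n$ be uniform on $\{-1,0,1\}$.

$1)$ If $g\ge2$ is a fixed integer, then the chain $X_{n+1}=\exp(X_n)+\eps_{n+1}$ satisfies
\[
t_{mix}\ll_g\log p\cdot(\log\log p)^2\,.
\]

$2)$ For an arbitrary $g$ this chain has $t_{mix}\ll\log^3p\cdot(\log\log p)^{11}$, and the chain $X_{n+1}=a_{n+1}\exp(X_n)+\eps_{n+1}$, with $a_n$ uniform on $\{1,2\}$, has $t_{mix}\ll\log p\cdot(\log\log p)^7$. Here the constants are absolute.
\end{theorem}

Recall that one of the numbers $2,3,5$ is a primitive root for infinitely many primes \cite{HB}. The discrete logarithm is treated in Remark \ref{r:ind}.

Chatterjee and Diaconis also considered the Fibonacci process $X_{n+1}=X_n+X_{n-1}+\eps_{n+1}$ modulo $q$ and obtained the bound $O(\log^2q)$; for more on linear processes in several dimensions see \cite{DM}. We find the exact order for {\it every} non--linear polynomial and {\it every} modulus.

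\begin{theorem}\label{t:second}
Let $f\in\Z[x]$ have degree at least two, let $b\neq0$ be an integer, and let $q\ge2$ be coprime to $b$. Consider
\[
X_{n+1}=f(X_n)+bX_{n-1}+\eps_{n+1}\pmod q\,,
\]
where $\eps_n$ are uniform on $\{-1,0,1\}$. Then the chain $(X_{n-1},X_n)$ on $(\Z/q\Z)^2$ has $t_{mix}\ll_{f,b}\log q$.
\end{theorem}

Let us say what is not proved. We do not determine the mixing time of the purely additive chain \eqref{f:additive} with a polynomial such as $f(x)=x^3$. Theorem \ref{t:power} needs multiplicative noise, and Theorem \ref{t:second} needs one step of memory. The powers of $\log\log p$ in our bounds are presumably unnecessary.

All three theorems follow from bounds for the spectral gap. It is $\gg(\log\log p)^{-2}$ in \eqref{f:two} and $\gg1$ in Theorem \ref{t:second}. Polylogarithmic mixing in Theorems \ref{t:power}, \ref{t:exp} could be derived by comparison with an affine walk, using a lemma of Konyagin \cite{Konyagin} (see \cite[Section 2]{BV}). But affine maps of $\F_p$ do not give expanders \cite{Klawe}, and the gap of the pair $x+1$, $2x$ is only $O(\log^{-2}p)$, see Remark \ref{r:affine}.

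We use no incidence theorems. The idea is that a non--linear jump creates short words for maps which are far from the identity in the affine group. The power map conjugates the dilation by $\gamma$ to the dilation by $\gamma^d$. So the translation by $\gamma^k$ is a word of length $O(\log k)$ instead of $O(k)$. Hence an almost invariant function is almost invariant under about $\log p$ translations, and its Fourier transform is concentrated on $p^{1/4}$ frequencies. This contradicts the Weil bound. Such iterated distortion is familiar from the Baumslag--Solitar and Higman groups, whose connection with the discrete exponential was studied by Helfgott and Juschenko \cite{HJ}. The use of short words to spread almost invariance goes back to Shalom \cite{Shalom}. In Theorem \ref{t:second}, commutators of the jump with translations produce linear shears, and we finish by the argument of Margulis \cite{Margulis} in the form due to Burger \cite{Burger}. Expanders built from polynomial automorphisms of spaces of dimension at least three appear in the work of Caprace and Kassabov \cite{CK}.

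The method has the following combinatorial consequence.

\begin{theorem}\label{t:comb}
Let $S\subseteq\F_p$ and $0<|S|\le p/2$. If $d\ge3$ and $\gcd(d,p-1)=1$, then
\begin{equation}\label{f:comb}
|S\cup(S+1)\cup\{2s:s\in S\}\cup\{s^d:s\in S\}|-|S|\gg_d\frac{|S|}{\log\log(4|S|)}\,.
\end{equation}
If $g\ge2$ is a fixed integer which is a primitive root, then $|S\cup(S+1)\cup\exp(S)|-|S|$ obeys the same bound, with a constant depending on $g$.
\end{theorem}

\section{Definitions and preliminaries}

Logarithms are to base $2$, and $\ll$, $\gg$ are the Vinogradov symbols. We write $e(u)=e^{2\pi iu}$ and $e_p(x)=e(x/p)$. By $\|u\|$ we denote the distance from $u\in\R$ to the nearest integer, so that $|e(u)-1|\ge4\|u\|$. Products of permutations are compositions. On $\F_p$ we use the maps
\[
T_b(x)=x+b\,,\qquad T=T_1\,,\qquad D_a(x)=ax\,,\qquad P(x)=x^d\,,\qquad E(x)=\exp(x)\,.
\]

A {\it test function} on a finite set $V$ is a function $v:V\to\mathbb{C}$ with $\|v\|_2=1$ and $\sum_xv(x)=0$. Having fixed $v$, we put, for a permutation $\phi$ of $V$ and a complex number $z$ with $|z|=1$,
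\[
\ell(\phi,z)=\|v\circ\phi-zv\|_2\,,\qquad \ell(\phi)=\ell(\phi,1)\,.
\]
Clearly $\ell(\phi\psi,zz')\le\ell(\phi,z)+\ell(\psi,z')$ and $\ell(\phi^{-1},\bar z)=\ell(\phi,z)$. In particular,
\begin{equation}\label{f:rules}
\ell(\phi\psi^{-1})\le\ell(\phi,z)+\ell(\psi,z)\,,\qquad
\ell(\phi^{\pm1}\psi\phi^{\mp1})\le\ell(\psi)+2\ell(\phi,z)\,.
\end{equation}
We use these rules without further comment. On $\F_p$ we normalize the Fourier transform by $v(x)=p^{-1/2}\sum_\xi\hat v(\xi)e_p(\xi x)$, so that $\sum_\xi|\hat v(\xi)|^2=1$ and $\hat v(0)=0$.

Each of our chains has the form $X_{n+1}=\phi_{n+1}(X_n)$, where $\phi_n$ are independent random permutations with a common law $\mu$. Put $Av=\sum_\phi\mu(\phi)\,v\circ\phi$ and define the {\it gap} as
\[
\la=1-\max_v|\langle Av,v\rangle|\,,
\]
where $v$ runs over test functions. The lazy chain $(I+A)/2$ has gap at least $\la/2$, so our results also hold for lazy versions.

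\begin{lemma}\label{l:gap}
One has $t_{mix}\ll\la^{-1}\log|V|$. Further, there are a test function $v$ and a number $z$, $|z|=1$, such that $\ell(\phi,z)^2\le2\la/\mu(\phi)$ for all $\phi$ in the support of $\mu$.
\end{lemma}
\begin{proof}
On functions with zero sum the operator $A$ has numerical radius $1-\la$. By Berger's power inequality (see \cite{Pearcy}) the numerical radius of $A^n$ is at most $(1-\la)^n$, and hence its norm is at most $2(1-\la)^n$. Applying $A^n$ to $1_B-|B|/|V|$, we get $|\mathrm{P}(X_n\in B)-|B|/|V||\le\sqrt{|V|}\,(1-\la)^n$. For the second claim choose $v,z$ with $\langle Av,v\rangle=z(1-\la)$. Then $\sum_\phi\mu(\phi)\ell(\phi,z)^2=2\la$.
\end{proof}

\begin{lemma}\label{l:distortion}
Let $F\psi F^{-1}=\psi^d$ for an integer $d\ge2$, and let $\ell(\psi),\,\ell(F,z)\le\delta$. Then $\ell(\psi^k)\le(d+1)\delta\log2k$ for all $k\ge1$.
\end{lemma}
\begin{proof}
Write $k=dk'+j$ with $0\le j<d$. Then $\psi^k=F\psi^{k'}F^{-1}\psi^j$, so $\ell(\psi^k)\le\ell(\psi^{k'})+(d+1)\delta$. It remains to note that $k$ has at most $\log 2k$ digits in base $d$.
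\end{proof}

We call a permutation $F$ of $\F_p$ {\it flat} if $|\sum_xe_p(\xi F(x)+\eta x)|\le p^{2/3}$ for all $\xi,\eta\in\F_p^*$.

\begin{lemma}\label{l:flat}
If $p$ is large in terms of $d$, then $P$ and $E$ are flat.
\end{lemma}
\begin{proof}
For $P$ the sum is at most $(d-1)\sqrt p$ by the Weil bound \cite[Theorem 5.38]{LN}. For $E$, expand $e_p(\eta x)=\sum_{j=1}^{p-1}c_je(jx/(p-1))$ on the range $1\le x\le p-1$. Summing geometric series gives $\sum_j|c_j|\ll\log p$. Each sum $\sum_{x=1}^{p-1}e(jx/(p-1))e_p(\xi g^x)$ is a Gauss sum and has modulus at most $\sqrt p$.
\end{proof}

Let $M(Q)$ be the Mahler measure of a polynomial $Q$. It is multiplicative and does not exceed the Euclidean norm of the vector of coefficients. It is at least $1$ for monic polynomials and for non--zero integer polynomials. We need a weak form of Dobrowolski's theorem \cite{Dob}.

\begin{theorem}\label{t:Dob}
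Let $Q\in\Z[x]$ be irreducible of degree $n\ge1$, and suppose that $\pm Q$ is neither $x$ nor a cyclotomic polynomial. Then $\log M(Q)\gg\log^{-3}(2n)$.
\end{theorem}

For a lattice $\G$ of any rank, $\det\G$ is its covolume in its real span, and $\det\{0\}=1$. Any two sublattices of a lattice satisfy
\begin{equation}\label{f:submod}
\det(\G+\G')\det(\G\cap\G')\le\det\G\,\det\G'\,,
\end{equation}
see \cite{Grayson}. Our last tool is the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}.

\begin{theorem}\label{t:RM}
Let $\Lambda\subset\R^m$ be a lattice all of whose sublattices have determinant at least $1$. Put $t=10(\ln m+2)$. Then $\sum_{y\in\Lambda}e^{-\pi t^2\|y\|_2^2}\le3/2$.
\end{theorem}

\section{The proof of the main result}

We begin by counting the frequencies which are small along a geometric progression. For $\gamma\in\F_p^*$, an integer $m\ge1$ and $0<\theta\le1$ put
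\[
\Xi(m,\theta)=\Big\{\xi\in\F_p~:~\sum_{k=0}^{m-1}\|\xi\gamma^k/p\|^2\le\theta m\Big\}\,.
\]
The first part of the next proposition is the digit argument of \cite{CDG}. The second part is a counting version of Konyagin's lemma \cite{Konyagin}, from which we borrow the use of Theorem \ref{t:Dob}. The lattices $\G_n$ in the proof are members of the canonical filtration of \cite{Grayson}.

\begin{proposition}\label{p:count}
$1)$ For any integer $\gamma\ge2$ there is $\theta=\theta(\gamma)>0$ such that for all $m$ and all $p>\gamma$
\begin{equation}\label{f:digits}
|\Xi(m,\theta)|\le2^{m/5}\big(1+2p\gamma^{1-m}\big)\,.
\end{equation}
In particular, $|\Xi(m,\theta)|\le p^{1/4}$ for $m=\lceil\log p\rceil+1$ and large $p$.

$2)$ Let $p$ be large and let $\gamma\in\F_p^*$ have order at least $\log^2p$. Then $|\Xi(m,\theta)|\le p^{1/4}$ for some $m\ll\log p\,(\log\log p)^3$ and $\theta\gg(\log\log p)^{-5}$.
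\end{proposition}
\begin{proof}
1) For $\xi\in\Xi(m,\theta)$ let $u_k\in(-1/2,1/2]$ be congruent to $\xi\gamma^k/p$ modulo $1$. The numbers $c_k=\gamma u_k-u_{k+1}$, $0\le k\le m-2$, are integers with $|c_k|\le(\gamma+1)/2$. If $c_k\ne0$, then $|u_k|$ or $|u_{k+1}|$ is at least $1/(\gamma+1)$. Hence at most $2(\gamma+1)^2\theta m$ of the $c_k$ are non--zero. For small $\theta$ there are at most $2^{m/5}$ such sequences. If $\xi$ and $\xi'$ give the same sequence, then $\gamma^{m-1}|u_0-u_0'|=|u_{m-1}-u'_{m-1}|<1$. This proves \eqref{f:digits}.

2) Let $m=\lceil C\log p\,(\log\log p)^3\rceil$, where $C$ is a large absolute constant. Identify integer polynomials of degree less than $n$ with $\Z^n$, and let $\Lambda_n$ be the lattice of those which vanish at $\gamma$ modulo $p$. Then $\det\Lambda_n=p$. For a sublattice $\G\subseteq\Lambda_n$ put
\[
w(\G)=\log\det\G-\rk\G\,.
\]
By \eqref{f:submod} we have $w(\G+\G')+w(\G\cap\G')\le w(\G)+w(\G')$. The minimum of $w$ is attained because $(\det\G)^2$ is a positive integer, and the sum of two minimizers is a minimizer. So there is a minimizer $\G_n$ which contains all the others. Put $r_n=n-\rk\G_n$. The inequality $w(\G_n)\le w(\Lambda_n)$ reads
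\begin{equation}\label{f:corank}
\log\det\G_n+r_n\le\log p\,,
\end{equation}
and hence $r_n\le\log p$. We claim that $r_m=0$.

Let $\iota:\Lambda_n\to\Lambda_{n+1}$ be either the inclusion or the multiplication by $x$. Both maps are isometric. The lattice $\iota\G_n\cap\G_{n+1}$ is the image of a sublattice of $\Lambda_n$, so its weight is at least $w(\G_n)$. Therefore $w(\iota\G_n+\G_{n+1})\le w(\G_{n+1})$, and $\iota\G_n\subseteq\G_{n+1}$. Writing $W_n$ for the rational span of $\G_n$, we obtain
\[
W_n+xW_n\subseteq W_{n+1}\,.
\]
Now let $n\ge m/2$, $W=W_n$ and $s=\dim W=n-r_n\ge m/4$. Since $\dim(W+xW)\ge s+1$, we have $r_{n+1}\le r_n$.

Suppose that $r_{n+1}=r_n\ge1$. Then $(W+xW)/W$ is one--dimensional. So the conditions $xQ\in W$, $x^2Q\in W,\dots,x^{s-1}Q\in W$, imposed in turn on $Q\in W$, each lower the dimension by at most one. Thus there is a primitive polynomial $Q\in\Z[x]$ such that $Q,xQ,\dots,x^{s-1}Q$ is a basis of $W$. In particular $\deg Q\le r_n\le\log p$. By Gauss's lemma this basis generates the lattice $\G'=W\cap\Z^n$, which contains $\G_n$.

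If $Q(\gamma)\neq0$ in $\F_p$, then $\G'\cap\Lambda_n$ has index $p$ in $\G'$, and so $\det\G_n\ge p$. This contradicts \eqref{f:corank}. Hence some irreducible factor $Q_0$ of $Q$ vanishes at $\gamma$. Further, $\|QG\|_2\ge M(QG)\ge M(Q)$ for every real monic polynomial $G$. So each vector $x^jQ$ is at distance at least $M(Q)$ from the span of the previous ones, and
\[
M(Q_0)^s\le M(Q)^s\le\det\G'\le\det\G_n\le p\,.
\]
Thus $\log M(Q_0)\le4C^{-1}(\log\log p)^{-3}$. For large $C$, Theorem \ref{t:Dob} shows that $\pm Q_0$ is the $N$-th cyclotomic polynomial for some $N$. Then $\gamma^N=1$ and $\varphi(N)\le\log p$, whence $N<\log^2p$. This contradicts our assumption on $\gamma$.

So for $n\ge m/2$ the sequence $r_n$ strictly decreases until it reaches zero. As $r_n\le\log p$, we get $r_m=0$, that is, $\G_m=\Lambda_m$. In other words, every sublattice of $\Lambda_m$ of rank $m-r$ has determinant at least $2^{-r}p$.

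Consider the dual lattice $\Lambda_m^*=\Z^m+\Z\cdot p^{-1}(1,\gamma,\dots,\gamma^{m-1})$. For a primitive sublattice $\mathcal M\subseteq\Lambda_m^*$ of rank $r$ one has
\[
\det\mathcal M=\det(\Lambda_m\cap\mathcal M^\perp)/\det\Lambda_m\ge2^{-r}\,.
\]
Hence Theorem \ref{t:RM} applies to $2\Lambda_m^*$. Distinct elements of $\Xi(m,\theta)$ give distinct vectors of $\Lambda_m^*$ of squared length at most $\theta m$. Therefore $|\Xi(m,\theta)|\le\frac32e^{4\pi t^2\theta m}$ with $t\ll\log\log p$. It remains to take $\theta=c(\log\log p)^{-5}$ with a small absolute constant $c>0$.
\end{proof}

The next result shows that a function cannot be almost invariant under a flat permutation and under a long geometric progression of translations at the same time.

\begin{theorem}\label{t:driving}
Let $p$ be large, let $F$ be a flat permutation, and let $|\Xi(m,\theta)|\le p^{1/4}$. Then for any test function and any $z$ with $|z|=1$
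\[
\ell(F,z)+\max_{0\le k<m}\ell(T_{\gamma^k})\ge\sqrt\theta/4\,.
\]
\end{theorem}
\begin{proof}
Write $\Xi=\Xi(m,\theta)$. By the Parseval identity $\ell(T_b)^2\ge16\sum_\xi|\hat v(\xi)|^2\|\xi b/p\|^2$. Averaging over $b=\gamma^k$, we obtain
\begin{equation}\label{f:outside}
\sum_{\xi\notin\Xi}|\hat v(\xi)|^2\le\frac1{16\theta}\max_{0\le k<m}\ell(T_{\gamma^k})^2\,.
\end{equation}
Suppose that the theorem fails. Split $v=v_1+v_2$, where $\hat v_1$ is the restriction of $\hat v$ to $\Xi$. Then $\|v_2\|_2\le1/16$ by \eqref{f:outside}. Since $F$ is flat and $\hat v(0)=0$, we have
\[
|\langle v_1\circ F,v_1\rangle|\le p^{-1/3}\Big(\sum_{\xi\in\Xi}|\hat v(\xi)|\Big)^2\le p^{-1/3}|\Xi|\le p^{-1/12}\,.
\]
Hence $|\langle v\circ F,v\rangle|\le p^{-1/12}+1/8$. On the other hand, $\ell(F,z)<1/4$ gives $|\langle v\circ F,v\rangle|\ge31/32$. For large $p$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:power}]
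The implied constants may depend on $d$. Put $\delta=\sqrt\la$, take $v,z$ from Lemma \ref{l:gap}, and in the first part set $\gamma=2$. We first check that
\begin{equation}\label{f:three}
\ell(P,z)\,,\quad\ell(T)\,,\quad\ell(D_\gamma)\ \ll\ \delta\,.
\end{equation}
In the second part the law $\mu$ gives mass at least $1/6$ to each of $P$, $TP$, $D_\gamma P$, and \eqref{f:three} follows from \eqref{f:rules}.

In the first part $\mu$ gives mass at least $1/3$ to $F=PT$ and to $D_2F$, so $\ell(D_2)\ll\delta$. Let $\rho\in\F_p$ be the solution of $\rho^d=2$. Then $F^{-1}D_2F=T^{-1}D_\rho T$, and the $d$-th power of this map is $T^{-1}D_2T=TD_2$. Hence $\ell(T)\ll\delta$, and then $\ell(P,z)\le\ell(F,z)+\ell(T)\ll\delta$.

Every test function has $\ell(T)\ge4/p$. So \eqref{f:three} settles the case of bounded $p$, and we may assume that $p$ is large. We have
\[
PD_\gamma P^{-1}=D_\gamma^d\qquad\text{and}\qquad T_{\gamma^k}=D_\gamma^kTD_\gamma^{-k}\,.
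\]
By Lemma \ref{l:distortion},
\begin{equation}\label{f:cheap}
\max_{0\le k<m}\ell(T_{\gamma^k})\ll\delta\log2m\,.
\end{equation}
Take $m,\theta$ from the corresponding part of Proposition \ref{p:count}. Lemma \ref{l:flat} and Theorem \ref{t:driving} give $\la\gg\theta/\log^2(2m)$. Thus $\la\gg(\log\log p)^{-2}$ in the first part and $\la\gg(\log\log p)^{-7}$ in the second. Lemma \ref{l:gap} completes the proof.
\end{proof}

\begin{remark}
Let $p\equiv3\pmod4$ and let $a_n$ be uniform on $\{\pm1,\pm\gamma\}$, with $\gamma$ as in the second part of Theorem \ref{t:power}. Then \eqref{f:seven} also holds for $X_{n+1}=a_{n+1}X_n^2+\eps_{n+1}$. Indeed, the chain does not change if we replace $x^2$ by the permutation $P(x)=\chi(x)x^2$, where $\chi$ is the Legendre symbol. This permutation is flat by the Weil bound for mixed sums. It conjugates $D_{\gamma^2}$ to its square, which is enough for \eqref{f:cheap}.
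\end{remark}

For the exponential the translations and the dilations distort each other.

\bigskip

\begin{proof}[Proof of Theorem \ref{t:exp}]
Take $\delta=\sqrt\la$ and $v,z$ as before. For both chains $\ell(E,z),\,\ell(T)\ll\delta$, so again we may assume that $p$ is large. The permutation $R=E^{-1}D_gE$ fixes $0$ and shifts $1,2,\dots,p-1$ cyclically. Hence for $x\ne0$ and $1\le k\le p-1$ the residue $R^kx$ equals $x+k$ or $x+k+1$. It follows that
\begin{equation}\label{f:rotation}
\ell(R^k)^2\le\ell(T^k)^2+\ell(T^{k+1})^2\,.
\end{equation}
Since $D_g^k=ER^kE^{-1}$, we obtain
\begin{equation}\label{f:swap}
\ell(D_g^k)\ll\ell(T^k)+\delta\qquad\text{and}\qquad\ell(T_{g^k})\ll\ell(T^k)+\delta\,.
\end{equation}
In particular, $\ell(D_g)\ll\delta$.

Suppose that $\ell(D_a)\ll\delta$ for a fixed integer $a\ge2$. As $D_aTD_a^{-1}=T^a$, Lemma \ref{l:distortion} gives $\ell(T^k)\ll_a\delta\log2k$. By \eqref{f:swap} we then have \eqref{f:cheap} with $\gamma=g$, for every $m<p$. In the first part we take $a=g$ and use Proposition \ref{p:count}(1). For the chain with random multipliers we take $a=2$ and use Proposition \ref{p:count}(2). Theorem \ref{t:driving} with $F=E$ gives $\la\gg_g(\log\log p)^{-2}$ and $\la\gg(\log\log p)^{-7}$, respectively.

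In the remaining case we insert $\ell(T^k)\ll k\delta$ into \eqref{f:swap}. Together with Proposition \ref{p:count}(2) this gives $\la\gg\theta/m^2\gg\log^{-2}p\,(\log\log p)^{-11}$. Now apply Lemma \ref{l:gap}.
\end{proof}

\begin{remark}\label{r:ind}
Let $\mathrm{ind}$ be the inverse of $E$ on $\F_p^*$, let $g$ be a fixed integer, and let $\eps_n$ be uniform on $\{1,g,g^{-1}\}$. Then process \eqref{f:multiplicative} with $f=\mathrm{ind}$ has $t_{mix}\ll_g\log p\,(\log\log p)^2$.

Indeed, Lemma \ref{l:gap} gives a test function $v$ on $\F_p^*$ and a number $z$ with $\ell(E,z)$, $\ell(D_g)$, $\ell(R)\ll\delta$. Extend $v$ to $\F_p$ by $v(0)=v(1)$. Then $\|v\circ T-v\|_2=\ell(R)$. Since $E(p-1)=R(p-1)=1$, the new term in $\|v\circ E-zv\|_2$ is $|1-z||v(1)|\le\ell(E,z)+\ell(R)$. Subtracting the mean and normalizing, we get a test function on $\F_p$ with $\ell(E,z),\,\ell(T)\ll\delta+p^{-1/2}$. The proof above applies to it.
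\end{remark}

We turn to the second order chain. Here a bounded number of commutators is enough, so no factor of $\log\log$ appears.

\bigskip

\begin{proof}[Proof of Theorem \ref{t:second}]
The implied constants may depend on $f$ and $b$. On $V=(\Z/q\Z)^2$ consider the permutations
\[
H(x,y)=(y,f(y)+bx)\,,\qquad\tau_1(x,y)=(x+1,y)\,,\qquad\tau_2(x,y)=(x,y+1)\,,
\]
and, for $h\in\Z[x]$, the shear $\Sigma_h(x,y)=(x,y+h(x))$. One step of the chain is $\tau_2^\eps H$. With $\delta=\sqrt\la$ and $v,z$ from Lemma \ref{l:gap}, we have $\ell(H,z),\,\ell(\tau_2)\ll\delta$. Put $\Delta h(x)=h(x+1)-h(x)$. A direct computation shows that
\[
(H^{-1}\tau_2H)^b=\tau_1\,,\qquad H\tau_2H^{-1}=\tau_1\Sigma_{\Delta f}\,,\qquad\tau_1^{-1}\Sigma_h\tau_1\Sigma_h^{-1}=\Sigma_{\Delta h}\,.
\]
Hence $\ell(\tau_1)\ll\delta$ and $\ell(\Sigma_{\Delta^jf})\ll\delta$ for $1\le j\le d-1$, where $d=\deg f\ge2$. If $a$ is the leading coefficient of $f$, then $\Delta^{d-1}f=d!\,ax+a'$ with $a'\in\Z$, and $\Sigma_{a'}=\tau_2^{a'}$. Put $c=2\,d!\,|a|\ge4$. We conclude that the linear maps
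\[
U_1(x,y)=(x,y+cx)\,,\qquad U_2(x,y)=(H^{-1}U_1H)^b(x,y)=(x+cy,y)
\]
satisfy
\[
\delta':=\max\{\ell(\tau_1),\ell(\tau_2),\ell(U_1),\ell(U_2)\}\ll\delta\,.
\]
It remains to show that $\delta'\ge1/(10c)$. Then $\la\gg1$, and Lemma \ref{l:gap} finishes the proof.

Let $\nu$ be the probability measure $|\hat v|^2$ on the non--zero frequencies $(\xi,\eta)$, represented by integers in $(-q/2,q/2]$. Let $B$ be the set of those with $|\xi|,|\eta|<q/(2c+2)$. Outside $B$, one of the numbers $|e(\xi/q)-1|$, $|e(\eta/q)-1|$ is at least $2/(c+1)$. By the Parseval identity,
\[
\nu(B)\ge1-(c+1)^2\delta'^2/2\,.
\]
The maps $U_1,U_2$ act on frequencies as $M_1(\xi,\eta)=(\xi+c\eta,\eta)$ and $M_2(\xi,\eta)=(\xi,\eta+c\xi)$. By the Cauchy--Schwarz inequality, $\nu(M_i^{\pm1}\Omega)\ge\nu(\Omega)-2\delta'$ for any set $\Omega$. Put
\[
B_1=\{(\xi,\eta)\in B:|\eta|\ge|\xi|\}\,,\qquad B_2=\{(\xi,\eta)\in B:|\xi|\ge|\eta|\}\,.
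\]
No reduction modulo $q$ occurs when $M_i^{\pm1}$ is applied to $B$. The sets $M_1B_1$, $M_1^{-1}B_1$ lie in the region $|\xi|>|\eta|$, and the sets $M_2B_2$, $M_2^{-1}B_2$ lie in the region $|\eta|>|\xi|$. In each pair, $\xi\eta$ is positive on the first set and negative on the second. So the four sets are disjoint, and
\[
1\ge2\nu(B_1)+2\nu(B_2)-8\delta'\ge2-(c+1)^2\delta'^2-8\delta'\,.
\]
This forces $\delta'\ge1/(10c)$.
\end{proof}

\section{Combinatorial applications}

For characteristic functions the square of $\ell$ is itself subadditive, and this saves one factor of $\log\log$.

\bigskip

\begin{proof}[Proof of Theorem \ref{t:comb}]
Since $S+1\ne S$, we may assume that $p$ is large. Denote by $h|S|$ the quantity to be estimated. Let $(F,\gamma)$ be $(P,2)$ in the first statement and $(E,g)$ in the second. Take the test function $v$ proportional to $1_S-|S|/p$. Then
\[
\ell(\phi)^2=\frac{|\phi(S)\,\triangle\,S|}{|S|(1-|S|/p)}\,.
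\]
In particular, $\ell(\phi)^2\le4h$ for each of the maps in the statement, and $\ell(\phi\psi)^2\le\ell(\phi)^2+\ell(\psi)^2$. The derivation of \eqref{f:cheap} from Lemma \ref{l:distortion} used only subadditivity and, for the exponential, inequality \eqref{f:rotation}. So it applies to $\ell^2$ and gives, for every $m<p$,
\begin{equation}\label{f:cheap_sets}
\max_{0\le k<m}\ell(T_{\gamma^k})^2\ll h\log2m\,.
\end{equation}
Let $\theta=\theta(\gamma)$ be as in Proposition \ref{p:count}(1). If $|S|\ge\sqrt p$, we take $m=\lceil\log p\rceil+1$. Theorem \ref{t:driving} and \eqref{f:cheap_sets} give $h\gg1/\log\log p$, as required.

If $|S|<\sqrt p$, we take $m=\lceil\frac32\log|S|\rceil+10$. One has $|\hat v(\xi)|^2\le2|S|/p$ for all $\xi$. By \eqref{f:digits},
\[
\sum_{\xi\in\Xi(m,\theta)}|\hat v(\xi)|^2\le\frac{2|S|\,2^{m/5}}p+8|S|\,2^{-4m/5}\le10p^{-7/20}+\frac1{32}\le\frac12\,.
\]
Comparing this with \eqref{f:outside} and \eqref{f:cheap_sets}, we obtain $h\gg1/\log2m\gg1/\log\log(4|S|)$.
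\end{proof}

\begin{remark}\label{r:affine}
The non--linear map cannot be removed from \eqref{f:comb}. Put $J=\lfloor\frac12\log p\rfloor$ and let $v$ be the test function proportional to $\sum_{j=1}^{J-1}\sin(\pi j/J)\,e_p(2^jx)$. Then $\ell(D_2)\ll1/\log p$ and $\ell(T)\ll p^{-1/2}$. So the graph with edges $x\sim x+1$, $x\sim2x$ has spectral gap $O(\log^{-2}p)$. By Cheeger's inequality there is a non--empty set $S$, $|S|\le p/2$, with $|S\cup(S+1)\cup\{2s:s\in S\}|-|S|\ll|S|/\log p$.
\end{remark}

\end{document}
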